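\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\inp}{inp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\NTP}{NTP}
\DeclareMathOperator{\NIP}{NIP}

\begin{document}

\title{A short proof of the sub-multiplicativity of burden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Chernikov's theorem that, in any theory, an
$\inp$-pattern of depth $\kappa\times\lambda$ in $\tp(ab/C)$ yields one of
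depth $\kappa$ in $\tp(a/C)$ or one of depth $\lambda$ in $\tp(b/aC)$ (so
$\TP_{2}$ can always be detected in one variable). We fix a mutually
indiscernible pattern and choose a maximal set of rows subject to a
consistency condition. Both alternatives are read off from this set.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof that burden is
sub-multiplicative, the main theorem of \cite{Che14} (Theorem 2.5 there). We
prove the full statement: the theory, the tuples and the two cardinals are
arbitrary.

Let us first recall the related work. Shelah introduced the invariant
$\kappa_{\inp}$ and asked whether it depends on the number of variables
\cite[Ch.~III, Question 7.5]{She90}. Adler \cite{Adl07} defined burden as its
local version. Chernikov \cite{Che14} proved sub-multiplicativity and used it
to answer Shelah's question. Dobrowolski, Gallinaro and Mennuni extended
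sub-multiplicativity to positive logic \cite[Corollary 4.18]{DGM25}. Under
extra assumptions burden is even sub-additive: in simple theories by the
comparison with weight \cite{Adl07}, in $\NIP$ theories by \cite{KOU13}, and
in theories with dependent dividing by \cite{Tak25}. Sub-additivity in general
is listed as open in \cite{CJ26}, and we do not address it.

The proof in \cite{Che14} begins by making the rows of a pattern mutually
indiscernible. It then characterizes burden by the possibility of moving some
row, over its first element, so that it becomes indiscernible over a given
tuple (Lemmas 2.3 and 2.4 there). The rows are divided into blocks, and a
recursion with three inductive conditions replaces one row of each block by a
new sequence. The resulting array is only ``almost'' mutually indiscernible
over one of the two tuples. A further extraction (Lemma 1.3 there) repairs
this, and the characterization is applied again to conclude.

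We keep the first step, and Chernikov's idea of selecting one row from each
block. The rest becomes unnecessary because of the following observation. To
get a pattern in $\tp(b/aC)$, the selected rows need not be indiscernible over
$a$. Their inconsistency survives any substitution for the first variable, so
all that matters is that the paths through them remain consistent. This is a
type-definable condition on $a$, with parameters in $C$ and the
\emph{original} array. We therefore select as many rows as possible while
keeping such a type consistent. If every block is used, the selected rows are
the pattern in $\tp(b/aC)$. If some block is not, the formulas which prevent us
from selecting its rows are the pattern in $\tp(a/C)$. No row is replaced along
the way, and no sequence is made indiscernible over $a$ or $b$.

Section \ref{sec:prelim} contains the definitions and the usual reduction to
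mutually indiscernible rows. In Section \ref{sec:burden} we prove the theorem
and derive its consequences for burden and $\kappa_{\inp}$. In Section
\ref{sec:tp2} we deduce the one-variable theorem for $\TP_{2}$. Apart from
compactness and Zorn's lemma, the only result used without proof is the
existence of indiscernible sequences, Fact \ref{fac:standard}.

\section{\label{sec:prelim}Preliminaries}

Fix a complete theory $T$ in a language $L$, and a monster model. Parameter
sets and tuples are small, and tuples may be infinite. A quantifier over a
tuple of variables binds the finitely many of them which occur in the formula.

\begin{defn}
Let $p(x)$ be a partial type and $R$ a set.
\begin{enumerate}
\item An \emph{$\inp$-pattern} in $p$ of \emph{depth} $|R|$ is a family
$(\phi_{r}(x,z_{r}),\bar{c}_{r},k_{r})_{r\in R}$ of $L$-formulas, sequences
$\bar{c}_{r}=(c_{r,i})_{i<\omega}$ (the \emph{rows}) and natural numbers, such
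that:
\begin{enumerate}
\item for each $r\in R$, the family $\{\phi_{r}(x,c_{r,i})\}_{i<\omega}$ is
$k_{r}$-inconsistent;
\item for each \emph{path} $g:R\to\omega$, the set
$p(x)\cup\{\phi_{r}(x,c_{r,g(r)})\}_{r\in R}$ is consistent.
\end{enumerate}
\item The \emph{burden} $\bdn(a/C)$ is the supremum of the cardinals which
occur as depths of $\inp$-patterns in $\tp(a/C)$.
\item Sequences $(\bar{c}_{r})_{r\in R}$ are \emph{mutually indiscernible} over
$C$ if each is indiscernible over $C$ together with all the others.
\end{enumerate}
\end{defn}

When constructing a pattern we may let $\phi_{r}$ have parameters, since these
can be appended to every entry of $\bar{c}_{r}$.

\begin{fact}
\label{fac:standard} (Ramsey and compactness, see \cite[Lemma 7.1.1]{TZ12}.)
For any set $D$ and sequence $\bar{c}=(c_{i})_{i<\omega}$ there is a
$D$-indiscernible sequence $\bar{c}'=(c_{i}')_{i<\omega}$ such that every
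$L(D)$-formula true of all increasing tuples from $\bar{c}$ is true of all
increasing tuples from $\bar{c}'$.
\end{fact}

The next lemma is standard (compare \cite[Lemma 2.2]{Che14}), but we include a
proof.

\begin{lem}
\label{lem:indisc} Let $p(x)$ be a partial type over $C$.
\begin{enumerate}
\item The rows of an $\inp$-pattern in $p$ may be taken mutually indiscernible
over $C$, keeping the same $\phi_{r}$ and $k_{r}$.
\item Let $(\bar{c}_{r})_{r\in R}$ be mutually indiscernible over $C$, and let
$\psi_{r}(x,z_{r})\in L(C)$. Assume that each
$\{\psi_{r}(x,c_{r,i})\}_{i<\omega}$ is inconsistent and that
$p(x)\cup\{\psi_{r}(x,c_{r,0})\}_{r\in R}$ is consistent. Then these formulas
and rows form an $\inp$-pattern in $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Conditions (a), (b) and mutual indiscernibility are expressed by sets of
$L(C)$-formulas in the entries. By compactness, it is enough to make any
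finitely many rows indiscernible, each over $C$ and all the other rows, while
keeping (a) and (b). We treat them one at a time. Given $r$, let $D$ consist of
$C$ and the other rows, and replace $\bar{c}_{r}$ using Fact
\ref{fac:standard}. This preserves (a), (b) and the indiscernibility of the
rows already treated: insofar as these conditions involve $\bar{c}_{r}$, they
say that certain $L(D)$-formulas hold of all its increasing tuples.

(2) Compactness and indiscernibility provide the numbers $k_{r}$. Changing one
entry at a time in a finite subtuple, we see that
$(c_{r,g(r)})_{r\in R}\equiv_{C}(c_{r,0})_{r\in R}$ for every path $g$. This
gives (b).
\end{proof}

\section{\label{sec:burden}Sub-multiplicativity and $\kappa_{\inp}$}

\begin{thm}[{\cite[Theorem 2.5]{Che14}}]
\label{thm:main} Let $\kappa,\lambda$ be cardinals, finite or infinite, and
suppose that $\tp(ab/C)$ has an $\inp$-pattern of depth $\kappa\times\lambda$.
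Then $\tp(a/C)$ has an $\inp$-pattern of depth $\kappa$, or $\tp(b/aC)$ has one
of depth $\lambda$.
\end{thm}

\begin{proof}
We may assume $\kappa,\lambda>0$. Let $p(x,y)=\tp(ab/C)$ and $q(x)=\tp(a/C)$.
By Lemma \ref{lem:indisc}(1), fix an $\inp$-pattern
$(\phi_{r}(x,y,z_{r}),\bar{c}_{r},k_{r})_{r\in R}$ in $p$ of depth
$\kappa\times\lambda$, with rows mutually indiscernible over $C$. Partition $R$
into $\lambda$ \emph{blocks} of size $\kappa$.

For $\theta\in p$ and a finite partial function $f$ from $R$ to $\omega$, put
\[
\theta_{f}(x)\;=\;\exists y\,\Bigl(\theta(x,y)\land
\bigwedge_{r\in\dom f}\phi_{r}(x,y,c_{r,f(r)})\Bigr).
\]
Given $S\subseteq R$, call $f$ \emph{$S$-admissible} if every
$r\in\dom(f)\setminus S$ lies in a block disjoint from $S$ and has $f(r)=0$. So
$f$ is arbitrary on $S$, stays in column $0$ on the unused blocks, and avoids
all the remaining rows. Let
\[
\Sigma_{S}(x)=\{\theta_{f}(x):\theta\in p,\ f\text{ is $S$-admissible}\}.
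\]
Taking $f=\emptyset$ shows that $\Sigma_{S}\vdash q$.

Choose $S$ maximal such that \emph{$S$ meets each block at most once and
$\Sigma_{S}$ is consistent}. Zorn's lemma applies. Indeed, $\Sigma_{\emptyset}$
is consistent by (b) for the constant path $0$. And if $S$ is the union of a
non-empty chain, then an $S$-admissible $f$ is $S'$-admissible for every $S'$
in the chain containing the finite set $S\cap\dom f$, so each finite part of
$\Sigma_{S}$ lies in some $\Sigma_{S'}$.

\smallskip

\textbf{Case 1}: $S$ meets every block, so $|S|=\lambda$.

Let $a'\models\Sigma_{S}$. For any $g:S\to\omega$, all finite restrictions of
$g$ are $S$-admissible, so
$p(a',y)\cup\{\phi_{r}(a',y,c_{r,g(r)})\}_{r\in S}$ is consistent by
compactness. Each $\{\phi_{r}(a',y,c_{r,i})\}_{i<\omega}$ is still
$k_{r}$-inconsistent. Thus $p(a',y)$ has an $\inp$-pattern of depth $\lambda$.
As $a'\models q$, an automorphism over $C$ carries it to one in
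$p(a,y)=\tp(b/aC)$.

\smallskip

\textbf{Case 2}: $S$ is disjoint from some block $B$.

Let $D$ consist of $C$ and the rows outside $B$, and fix $r\in B$. By
maximality, $\Sigma_{S\cup\{r\}}$ has a finite inconsistent subset
$\Delta_{r}$. For each $\theta_{f}\in\Delta_{r}$, admissibility gives
$B\cap\dom f\subseteq\{r\}$. In each of these formulas replace
$\phi_{r}(x,y,c_{r,f(r)})$, if $r\in\dom f$, by $\phi_{r}(x,y,z_{r})$. Let
$\psi_{r}(x,z_{r})\in L(D)$ be the conjunction of the resulting formulas. Then:
\begin{itemize}
\item $\{\psi_{r}(x,c_{r,i})\}_{i<\omega}$ is inconsistent. Indeed, each
$\theta_{f}\in\Delta_{r}$ is a conjunct of $\psi_{r}(x,c_{r,i})$ for $i=f(r)$
(for any $i$, if $r\notin\dom f$).
\item $\psi_{r}(x,c_{r,0})$ is a conjunction of formulas from $\Sigma_{S}$.
Indeed, as $B$ is disjoint from $S$, an $(S\cup\{r\})$-admissible function
becomes $S$-admissible when its value at $r$, if any, is reset to $0$.
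\end{itemize}
So any realization of $\Sigma_{S}$ satisfies
$q(x)\cup\{\psi_{r}(x,c_{r,0})\}_{r\in B}$. The rows $(\bar{c}_{r})_{r\in B}$
are mutually indiscernible over $D$, and Lemma \ref{lem:indisc}(2), applied
over $D$, gives an $\inp$-pattern of depth $|B|=\kappa$ in $q=\tp(a/C)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The division into blocks, with one row chosen from each, is from the
proof of \cite[Theorem 2.5]{Che14}. Passing to a maximal subfamily independent
from a given tuple is a familiar step in the study of weight, and our choice of
$S$ is an analogue of it.
\item The proof describes both patterns explicitly. In Case 1 we obtain
$\lambda$ of the rows we fixed at the start, with the same formulas and the
same $k_{r}$. In Case 2 we obtain one block of these rows, with formulas built
from the $\phi_{r}$ and from $p$ using only $\land$ and $\exists$.
\end{enumerate}
\end{rem}

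We now recover \cite[Corollaries 2.6 and 2.9]{Che14}.

\begin{cor}
\label{cor:submult} If $\tp(a_{i}/C)$ has no $\inp$-pattern of depth
$\kappa_{i}$ for each $i<n$, then $\tp(a_{0}\ldots a_{n-1}/C)$ has none of
depth $\prod_{i<n}\kappa_{i}$. In particular, if $\bdn(a_{i}/C)<k_{i}<\omega$
for $i<n$, then $\bdn(a_{0}\ldots a_{n-1}/C)<\prod_{i<n}k_{i}$.
\end{cor}

\begin{proof}
A pattern in $\tp(a_{i}/a_{<i}C)$ is also a pattern in $\tp(a_{i}/C)$. Apply
Theorem \ref{thm:main} and induction on $n$.
\end{proof}

\begin{defn}
For $1\leq n<\omega$, let $\kappa_{\inp}^{n}(T)$ be the least cardinal which is
not the depth of an $\inp$-pattern in $x=x$ with $|x|\leq n$, or $\infty$ if
there is no such cardinal. Their supremum is denoted $\kappa_{\inp}(T)$.
\end{defn}

\begin{cor}
\label{cor:kappa} For all $n\geq1$ we have
$\kappa_{\inp}^{1}(T)\leq\kappa_{\inp}^{n}(T)\leq(\kappa_{\inp}^{1}(T))^{n}$.
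Hence if one of the $\kappa_{\inp}^{n}(T)$ is infinite (or $\infty$), then all
of them equal $\kappa_{\inp}(T)$.
\end{cor}

\begin{proof}
The first inequality is clear. Given a pattern in $x=x$, make its rows mutually
indiscernible and let $a\models\{\phi_{r}(x,c_{r,0})\}_{r\in R}$. By Lemma
\ref{lem:indisc}(2) it is a pattern in $\tp(a/\emptyset)$. So Corollary
\ref{cor:submult}, applied to the coordinates of $a$, gives the second
inequality.
\end{proof}

\section{\label{sec:tp2}$\TP_{2}$ in one variable}

\begin{defn}
A formula $\phi(x,z)$ has $\TP_{2}$ if there is an $\inp$-pattern of depth
$\omega$ in $x=x$ with $\phi_{r}=\phi$ and $k_{r}=2$ for all $r$. The theory
has $\TP_{2}$ if some formula does.
\end{defn}

After Corollary \ref{cor:kappa}, what remains of the one-variable theorem is
the passage from $k$-inconsistency to $2$-inconsistency. We include it for
completeness.

\begin{cor}[\cite{Che14}]
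If $T$ has $\TP_{2}$, then so does some formula $\phi(x,z)$ in which $x$ is a
single variable.
\end{cor}

\begin{proof}
By compactness, a formula with $\TP_{2}$ gives patterns of every depth. By
Corollary \ref{cor:kappa} there is then a pattern of depth $|T|^{+}$ with
$|x|=1$. By pigeonhole there is one of depth $\aleph_{1}$ with $|x|=1$ in which
all rows have the same formula $\phi$ and the same number $k$. Choose such a
pattern with $k$ least possible and with mutually indiscernible rows. Note that
$k\geq2$.

Call a finite set $F\subseteq R$ \emph{bad} if
$\{\phi(x,c_{r,0})\land\phi(x,c_{r,1})\}_{r\in F}$ is inconsistent, and take a
maximal family of pairwise disjoint bad sets. Suppose it is countable. Then
$\aleph_{1}$ rows lie outside its union, and they contain no bad set. By Lemma
\ref{lem:indisc}(2), the formulas $\phi(x,c_{r,2i})\land\phi(x,c_{r,2i+1})$
form a pattern on these rows. Each of its rows is
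$\lceil k/2\rceil$-inconsistent, contradicting the choice of $k$.

So the family is uncountable, and has distinct members $F_{0},F_{1},\ldots$ of
equal size. The formulas $\bigwedge_{r\in F_{m}}\phi(x,c_{r,i})$, for
$m,i<\omega$, are instances of a single formula. For fixed $m$ they are
$2$-inconsistent, by badness and mutual indiscernibility. All paths are
consistent since the $F_{m}$ are disjoint. So this formula has $\TP_{2}$.
\end{proof}

\begin{rem}
The halving of $k$ is Adler's argument \cite{Adl07}; see also
\cite[Lemma 3.2]{Che14}.
\end{rem}

\begin{thebibliography}{DGM25}

\bibitem[Adl07]{Adl07}
Hans Adler.
\newblock Strong theories, burden, and weight.
\newblock Preprint, 2007.

\bibitem[Che14]{Che14}
Artem Chernikov.
\newblock Theories without the tree property of the second kind.
\newblock \emph{Ann. Pure Appl. Logic}, 165:695--723, 2014. arXiv:1204.0832.

\bibitem[CJ26]{CJ26}
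Artem Chernikov and Chuyin Jiang.
\newblock Fractional Helly property and combinatorics of forking in
$\NTP_{2}$ theories.
\newblock Preprint, 2026. arXiv:2605.18123.

\bibitem[DGM25]{DGM25}
Jan Dobrowolski, Francesco Gallinaro, and Rosario Mennuni.
\newblock Automorphisms of valued fields: amalgamation and existential
closedness.
\newblock Preprint, 2025. arXiv:2510.06021.

\bibitem[KOU13]{KOU13}
Itay Kaplan, Alf Onshuus, and Alexander Usvyatsov.
\newblock Additivity of the dp-rank.
\newblock \emph{Trans. Amer. Math. Soc.}, 365:5783--5804, 2013.

\bibitem[She90]{She90}
Saharon Shelah.
\newblock \emph{Classification theory and the number of nonisomorphic models}.
\newblock North-Holland, second edition, 1990.

\bibitem[Tak25]{Tak25}
Yuki Takahashi.
\newblock Consequences of dependent dividing on burden.
\newblock Preprint, 2025. arXiv:2511.00282.

\bibitem[TZ12]{TZ12}
Katrin Tent and Martin Ziegler.
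\newblock \emph{A course in model theory}.
\newblock Lecture Notes in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
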